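\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\T}{\mathcal T}
\newcommand{\hf}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Three-point functions\\ of conserved supercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the invariant three-point functions of conserved currents of
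arbitrary spins in dimension three, for any number $N$ of supersymmetries.
A parity-odd solution exists if and only if the spins have integral sum and
satisfy the triangle inequality, and it is then unique up to scalar.
This proves the conjectures of Giombi--Prakash--Yin for $N=0$ and of
Nizami--Sharma--Umesh and Buchbinder--Stone for $N=1$, and extends them to
all $N$. The proof uses an oscillator model. In this model, the solutions
for all spins are assembled into one $\mathfrak{so}(6)$-module, and the
triangle inequality is read off from a quadratic identity in this module.
\end{abstract}

\noindent
\textit{2020 MSC:} Primary 22E47; Secondary 17B10, 81T40, 81T60.

\medskip\noindent
\textit{Key words and phrases:} oscillator model, invariant trilinear form,
Verma module, conserved current, superconformal algebra, dual pair.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

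Let $\g=\mathfrak{osp}(N|4,\C)$ be the three-dimensional superconformal
algebra with $N\ge0$ supersymmetries. For $N=0$ it is the conformal algebra
$\mathfrak{sp}(4,\C)\simeq\mathfrak{so}(5,\C)$. It acts on a superspace with
coordinates $x^{\alpha\beta}=x^{\beta\alpha}$ and $\theta^{I\alpha}$
($\alpha,\beta=1,2$; $1\le I\le N$). We write $D^I_\alpha$ for the odd
covariant derivatives.

A \emph{conserved current of spin} $s\in\{0,\hf,1,\dots\}$ is a primary field
$J_{\alpha_1\cdots\alpha_{2s}}$ of conformal weight $s+1$, symmetric in its
indices and invariant under $\mathfrak{so}(N)$, such that
\begin{equation}\label{eq:cons}
\begin{aligned}
\partial^{\alpha\beta}J_{\alpha\beta\cdots}&=0 &&(N=0,\ s\ge1),\\
D^{I\alpha}J_{\alpha\cdots}&=0 &&(N\ge1,\ s\ge\hf),\\
\bigl(D^{I\alpha}D^{J}_\alpha-\tfrac1N\delta^{IJ}D^{K\alpha}D^K_\alpha\bigr)J&=0
 &&(N\ge2,\ s=0).
\end{aligned}
\end{equation}
There is no equation in the remaining cases. For $N=0$, the spins $1$ and $2$
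give the symmetry currents and the stress tensor.

A \emph{three-point function} is a $\g$-invariant kernel in three variables,
defined near a triple of points in general position, which satisfies
\eqref{eq:cons} in each variable. It may be viewed as the kernel of a
non-local symmetry breaking operator for the pair
$(\g\oplus\g,\operatorname{diag}\g)$. A reflection fixing the three points
splits the space of such kernels into an even and an odd part:
\[
\T(s_1,s_2,s_3)=\T^+(s_1,s_2,s_3)\oplus\T^-(s_1,s_2,s_3).
\]
We are concerned with the following question.

\begin{problem}
Find $\dim\T^\pm(s_1,s_2,s_3)$ for all spins and all $N$.
\end{problem}

Without \eqref{eq:cons}, the answer is given by the invariants of the
stabilizer of three points \cite{CPPR,KSD}. When \eqref{eq:cons} is imposed
at all three points, one obtains an overdetermined linear system whose size
grows with the spins.

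For $N=0$, Giombi, Prakash and Yin \cite{GPY} solved this system for small
integer spins in 2011. They conjectured that there are always two even
solutions, and that there is one odd solution exactly when the spins satisfy
the triangle inequality. The even solutions come from the free boson and the
free fermion. An integral formula for the odd one was given by Maldacena and
Zhiboedov, and this classification underlies their work on higher spin
symmetry \cite{MZ1,MZ2}. Buchbinder and Stone \cite{BS0} confirmed the pattern
by computer for all integer and half-integer spins up to $20$. Solutions have
also been constructed and studied in momentum and twistor variables
\cite{JJ,BMPR}. We know of no published proof that the list is complete for
all spins.

For $N=1$, a similar conjecture was made by Nizami, Sharma and Umesh
\cite{NSU}. It was made precise and verified for spins up to $20$ in
\cite{BS1}, and the case of half-integral total spin was treated analytically
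in \cite{BS2}. For $N\ge2$, the classifications known to us concern
particular small spins, e.g. \cite{BKS}.

Computation for one triple of spins at a time does not explain why the answer
is piecewise constant. This leads to a second question.

\begin{problem}
Find operators that relate three-point functions of different spins, and
decide when they are bijective.
\end{problem}

We solve both problems. We work in momentum variables, as in Kobayashi's F-method for
non-local operators \cite{K}. There the equations for a kernel are carried by
the algebraic Fourier transform into a Weyl algebra, where relations between
operators with different parameters become elementary identities.

The results are stated in Section \ref{sec:thm}. In Section \ref{sec:F} we
take the Fourier transform. Section \ref{sec:shift} answers Problem B, and
Section \ref{sec:small} deduces the answer to Problem A.

\section{Classification theorems}\label{sec:thm}

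We first put the problem in algebraic form.

Let $S=\C^2$ carry the standard symmetric form, and let $A$ be a symplectic
plane. We realize $\g$ on the superspace
$\mathbb W=(S\otimes A)\oplus\C^N$, in which $\C^N$ is odd, so that
\[
\g=(S^2S\otimes S^2A)\oplus\mathfrak{so}(S)\oplus\mathfrak{so}(N)
\oplus(S\otimes A\otimes\C^N).
\]
Take $a_1,a_2,a_3$ spanning $A$ with $a_1+a_2+a_3=0$, and set
$b_i=a_{i+1}-a_{i+2}$, with indices modulo $3$. The subspaces $S\otimes a_i$
are three points in general position. Let $\mathfrak p_i\subset\g$ be their
stabilizers. They are permuted by the element $c\in SL(A)$ with
$ca_i=a_{i+1}$.

The subalgebra $\n=(S^2S\otimes b_1^2)\oplus(S\otimes b_1\otimes\C^N)$ is
complementary to $\mathfrak p_1$. Its standard basis
$P_{\alpha\beta}=P_{\beta\alpha}$, $Q^I_\alpha$ satisfies
\[
Q^I_\alpha Q^J_\beta+Q^J_\beta Q^I_\alpha=2\delta^{IJ}P_{\alpha\beta},
\]
and the $P_{\alpha\beta}$ are central in $\n$. The Levi factor of
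$\mathfrak p_1$ is $\mathfrak{gl}(S)\oplus\mathfrak{so}(N)$. Let $V_s$ be the
space of homogeneous polynomials of degree $2s$ in $\lambda_1,\lambda_2$. We
let $Y\in\mathfrak{gl}(S)$ act on it by
\begin{equation}\label{eq:rho}
\rho(Y)=\sum Y_{\alpha\beta}\lambda_\alpha
\frac{\partial}{\partial\lambda_\beta}+(\Delta-s)\tr Y,
\qquad \Delta=s+1,
\end{equation}
and we let $\mathfrak{so}(N)$ and the nilradical of $\mathfrak p_1$ act
trivially. We form the generalized Verma module
\[
M(s)=U(\g)\otimes_{U(\mathfrak p_1)}V_s=U(\n)\otimes V_s .
\]
The three equations \eqref{eq:cons} correspond, respectively, to the subspace
$V_s'\subset M(s)$ spanned by
\begin{align}
&(P_{11}\lambda_2^2-2P_{12}\lambda_1\lambda_2+P_{22}\lambda_1^2)\,w
 &&(w\in V_{s-1}),\label{eq:n0}\\
&(Q^I_1\lambda_2-Q^I_2\lambda_1)\,w &&(w\in V_{s-\frac12}),\label{eq:n1}\\
&\text{the trace-free part of }(Q^I_1Q^J_2-Q^I_2Q^J_1)\otimes1 .\label{eq:n2}
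\end{align}
We set $V'_s=0$ in the remaining cases, and put $L(s)=M(s)/U(\n)V_s'$. This
is a $\g$-module by Proposition \ref{prop:F} below. We write $V_i$, $V_i'$,
$M_i$, $L_i$ for these spaces with $s=s_i$, moved to the $i$-th point by
$c^{\,i-1}$. For a module $X$, we denote the coinvariants $X/\g X$ by $X_\g$.

\begin{definition}
The space $\T(s_1,s_2,s_3)$ is the dual of $(L_1\otimes L_2\otimes L_3)_\g$.
Let $r\in O(S)$ be a reflection. It fixes the three points and acts on $V_s$
by substitution. We denote its $(\pm1)$-eigenspaces by $\T^\pm$.
\end{definition}

Since Verma modules are dual to jets, an element of $\T$ is the Taylor series
of a three-point function. Every such series converges, because
$\mathfrak{sp}(4,\C)$ acts transitively near our triple of points. For $N=0$
and integer spins, $r$ is the usual reflection in a plane through the three
points.

We put
\[
|s|=s_1+s_2+s_3,\qquad \sigma_i=|s|-2s_i ,
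\]
so that the triangle inequality reads $\sigma_1,\sigma_2,\sigma_3\ge0$. The
symbol $[\,\cdot\,]$ stands for $1$ if the enclosed condition holds, and for
$0$ otherwise.

\begin{theorem}[classification]\label{thm:main}
Let $N\ge0$ and $s_1,s_2,s_3\in\{0,\hf,1,\dots\}$. If $N=0$, assume that all
$s_i$ are positive. Then
\begin{align*}
\dim\T^+(s_1,s_2,s_3)&=\bigl[\,|s|\in\Z\,\bigr]
 +\bigl[\,|s|+\tfrac N2\in\Z\,\bigr],\\
\dim\T^-(s_1,s_2,s_3)&=\bigl[\,|s|\in\Z\ \text{ and }\
 \sigma_1,\sigma_2,\sigma_3\ge0\,\bigr].
\end{align*}
\end{theorem}

\begin{theorem}[shift of spins]\label{thm:shift}
If $\sigma_3\notin\{-1,-\frac N2\}$, then there is an isomorphism
\[
\T^\pm(s_1+\hf,s_2+\hf,s_3)\overset\sim\longrightarrow\T^\pm(s_1,s_2,s_3).
\]
The same holds after a cyclic permutation of the indices.
\end{theorem}

The isomorphism is the transpose of a root vector of $\mathfrak{so}(6)$, given
explicitly by \eqref{eq:K}. For $N=0$, Theorem \ref{thm:shift} also holds when
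some spins vanish, with $L(0)$ redefined as in Proposition \ref{prop:F} (2).

\begin{example}
For $N=0$ and $|s|\in\Z$ there are two even solutions, and one odd solution
exactly when the triangle inequality holds. This is the conjecture of
\cite{GPY}, together with its extension to fermionic currents in \cite{BS0}.
The same count holds for every even $N$.
\end{example}

\begin{example}
For $N=1$ there is always exactly one even solution. An odd solution is added
if $|s|\in\Z$ and the triangle inequality holds. This is the classification
proposed in \cite{BS1}. The same count holds for every odd $N$.
\end{example}

\begin{remark}
1) We work at separated points, so contact terms are not counted. The three
currents are distinct, so no permutation symmetry is imposed. Multiplets whose
primary field is not $\mathfrak{so}(N)$-invariant are not treated.

2) For $N=2$ and spins $(0,0,0)$ we find three solutions, whereas, to our
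knowledge, \cite{BKS} lists two. Our odd solution couples two scalars of
weight $1$ to the scalar of weight $2$ in the third multiplet. Its existence
is checked directly in Proposition \ref{prop:small} (1), without using
Theorem \ref{thm:shift}.
\end{remark}

Several ingredients of the proof are known. The oscillator model of
Section \ref{sec:F} goes back to \cite{FF,KV,GW,H}, and the dual orthogonal
algebra was applied to free currents in \cite{GV}. Lemmas \ref{lem:two} and
\ref{lem:R} are an algebraic form of the conformal frame of \cite{KSD}.
Operators that shift spins are widely used in conformal field theory
\cite{KKSD}. Proposition \ref{prop:cas} is a see-saw version of the
correspondence of infinitesimal characters for dual pairs \cite{P}, which we
prove in the manner of the characteristic identities of \cite{BG}. Our
contribution is to let $\mathfrak{so}(6)$ act on the full space of solutions,
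and to determine where its root vectors are invertible. Beyond standard facts
on induced modules and on $\mathfrak{sl}(2)$, no result from these papers is
assumed below.

\section{Oscillator model for conserved currents}\label{sec:F}

Let $\mathcal A_d$ be the Weyl--Clifford algebra of $\mathbb W\otimes\C^d$.
It is generated by elements $y_a(w)$, where $1\le a\le d$ and
$w\in\mathbb W$. In coordinates the generators are $x^\alpha_a$,
$\partial^\alpha_a$ and $\psi^I_a$, with
\[
[\partial^\alpha_a,x^\beta_b]=\delta^{\alpha\beta}\delta_{ab},\qquad
\psi^I_a\psi^J_b+\psi^J_b\psi^I_a=\delta^{IJ}\delta_{ab}.
\]
Here $\partial$ corresponds to $S\otimes a_1$ and $x$ to $S\otimes b_1$. With
a dot for summation over $a$, the elements
\[
x^\alpha\!\cdot x^\beta,\quad \partial^\alpha\!\cdot\partial^\beta,\quad
x^\alpha\!\cdot\partial^\beta+\tfrac d2\delta^{\alpha\beta},\quad
\psi^I\!\cdot\psi^J\ (I\ne J),\quad x^\alpha\!\cdot\psi^I,\quad
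\partial^\alpha\!\cdot\psi^I
\]
span a copy of $\g$. It commutes with the copy of $\mathfrak{so}(d)$ spanned by
\begin{equation}\label{eq:K}
K_{ab}=\sum_\alpha(x^\alpha_a\partial^\alpha_b-x^\alpha_b\partial^\alpha_a)
+\sum_I(\psi^I_a\psi^I_b-\hf\delta_{ab}).
\end{equation}

For $d=2$ we use an isotropic basis of $\C^2$. Then $\mathcal A_2$ acts on
\[
F=\C[\lambda_1,\lambda_2,\bar\lambda_1,\bar\lambda_2]\otimes
\Lambda[\eta^1,\dots,\eta^N],
\]
where $\bar\lambda$ is an independent variable, and
\begin{equation}\label{eq:PQ}
P_{\alpha\beta}=\hf(\lambda_\alpha\bar\lambda_\beta
+\bar\lambda_\alpha\lambda_\beta),\qquad
Q^I_\alpha=\lambda_\alpha\eta^I+\bar\lambda_\alpha\frac{\partial}{\partial\eta^I}.
\end{equation}
The algebra $\mathfrak{so}(2)$ is spanned by
$h=\deg_\lambda-\deg_{\bar\lambda}-\deg_\eta+\frac N2$. Let $F[m]$ be the
eigenspace of $h$ with eigenvalue $m$. Writing $F^0$ for $F$ in the case
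$N=0$, we have
\begin{equation}\label{eq:comp}
F[2s+\tfrac N2]=\bigoplus_{k=0}^N F^0[2s+k]\otimes\Lambda^k(\C^N)
\end{equation}
as a module over $\mathfrak{sp}(4)\oplus\mathfrak{so}(N)$.

The algebraic Fourier transform turns derivatives of the delta function into
polynomials in the momentum $P$. The next proposition says that the
substitution \eqref{eq:PQ} then solves the conservation law, and introduces no
further relation.

\begin{proposition}[oscillator model for currents]\label{prop:F}
{\rm1)} If $(N,s)\ne(0,0)$, the inclusion $V_s\subset F$ induces an
isomorphism $L(s)\simeq F[2s+\frac N2]$.

\noindent
{\rm2)} The module $F^0[0]$ is the direct sum of two scalar generalized Verma
modules of weights $\Delta=1$ and $\Delta=2$. They are generated by $1$ and by
$\lambda\wedge\bar\lambda=\lambda_1\bar\lambda_2-\lambda_2\bar\lambda_1$.
From now on we set $L(0)=F^0[0]$ when $N=0$.
\end{proposition}

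\begin{proof}
The subspace $V_s\subset F$ is a $\mathfrak p_1$-module with the action
\eqref{eq:rho}. Thus we get a $\g$-homomorphism $M(s)\to F[2s+\frac N2]$, and
it kills $V'_s$ by \eqref{eq:PQ}.

\emph{The case $N=0$.} Each $\lambda_\alpha\bar\lambda_\beta$ is a linear
combination of $P_{\alpha\beta}$ and $\lambda\wedge\bar\lambda$. Moreover
$(\lambda\wedge\bar\lambda)^2=-4\det P$, and
$(\lambda\wedge\bar\lambda)\lambda_\gamma$ is a linear combination of the
$P_{\alpha\beta}\lambda_\delta$. This gives (2), since the $P_{\alpha\beta}$
are algebraically independent and $r$ separates the two summands. It also
gives the surjectivity in (1).

The image of $(\lambda,\bar\lambda)\mapsto(P,\lambda)$ is four-dimensional.
It lies in the hypersurface of $\C^5$ defined by the irreducible polynomial in
\eqref{eq:n0}. Hence this polynomial generates the kernel.

\emph{The case $N\ge1$.} For distinct $I_1,\dots,I_k$ and $w\in V_s$ we have
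\[
Q^{I_1}_{\alpha_1}\cdots Q^{I_k}_{\alpha_k}w
=\lambda_{\alpha_1}\cdots\lambda_{\alpha_k}w\,\eta^{I_1}\cdots\eta^{I_k},
\qquad
(Q^I_1Q^I_2-Q^I_2Q^I_1)1=-\lambda\wedge\bar\lambda .
\]
So the map is onto, by \eqref{eq:comp} and the case $N=0$.

For injectivity, grade all modules by conformal weight. Let $u$ be a linear
map from $V_s$ to an $\n$-module which satisfies the relations defining
$L(s)$. We show by induction on $N$ that the graded dimension of
$U(\n)u(V_s)$ is at most that of $F[2s+\frac N2]$. Write
$Q_\alpha=Q^N_\alpha$, and let $\n'$ be the span of the $P_{\alpha\beta}$ and
the $Q^I_\alpha$ with $I<N$.

Suppose first that $s\ge\hf$. The relation
$Q_1u(\lambda_2w)=Q_2u(\lambda_1w)$ shows that
$u'(\lambda_\alpha v):=Q_\alpha u(v)$ defines a map on $V_{s+\frac12}$. It
also gives
\[
Q_1Q_2u(\lambda_1w)=P_{11}u(\lambda_2w),\qquad
Q_1Q_2u(\lambda_2w)=2P_{12}u(\lambda_2w)-P_{22}u(\lambda_1w).
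\]
Therefore
\begin{equation}\label{eq:ind}
U(\n)u(V_s)=U(\n')u(V_s)+U(\n')u'(V_{s+\frac12}).
\end{equation}
For $I<N$ the operator $Q^I_\beta$ anticommutes with $Q_\alpha$, so $u'$
inherits the relations \eqref{eq:n1} from $u$. If $N=1$, we need
\eqref{eq:n0} instead. It holds for both maps, because
\begin{align*}
P_{11}u(\lambda_2^2w)+P_{22}u(\lambda_1^2w)
 &=(Q_1Q_2+Q_2Q_1)u(\lambda_1\lambda_2w)=2P_{12}u(\lambda_1\lambda_2w),\\
P_{11}u'(\lambda_2^2w)+P_{22}u'(\lambda_1^2w)
 &=(Q_2Q_1+Q_1Q_2)Q_2u(\lambda_1w)=2P_{12}u'(\lambda_1\lambda_2w).
\end{align*}
The induction hypothesis now bounds the two terms of \eqref{eq:ind} by the
parts of $F[2s+\frac N2]$ of degree $0$ and $1$ in $\eta^N$.

Suppose next that $s=0$ and $N\ge2$. Put $u'(\lambda_\alpha)=Q_\alpha u(1)$.
The off-diagonal relations in \eqref{eq:n2} say that $u'$ satisfies
\eqref{eq:n1} for $I<N$. The diagonal ones give $Q_1Q_2u(1)=Q^1_1Q^1_2u(1)$.
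So \eqref{eq:ind} holds again, and we conclude in the same way.

Finally, for $s=0$ and $N=1$, the module $M(0)$ is free over $\C[P]$ on
$1,Q_1,Q_2,Q_1Q_2$. It has the same graded dimension as
$F^0[0]\oplus F^0[1]\eta$.
\end{proof}

The space $V'_s$ is the lowest graded piece of the kernel, so it is stable
under $\mathfrak p_1$. With $M_i'=U(\g)\otimes_{U(\mathfrak p_i)}V_i'$, we
obtain exact sequences
\begin{equation}\label{eq:pres}
M_i'\longrightarrow M_i\longrightarrow L_i\longrightarrow0
\qquad((N,s_i)\ne(0,0)).
\end{equation}

We now treat all spins at once. Let $F_i$ be $F$ twisted by $c^{\,i-1}$. Then
$\mathbf F=F_1\otimes F_2\otimes F_3$ is an $\mathcal A_6$-module, in which
the generators with $a=2i-1,2i$ act on $F_i$. Since $\mathfrak{so}(6)$
commutes with $\g$, it acts on $\mathbf F_\g$, and this action commutes with
$r$. The three copies $h_1,h_2,h_3$ of $h$ span a Cartan subalgebra. By
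Proposition \ref{prop:F}, the weight spaces are
\begin{equation}\label{eq:wt}
\mathbf F_\g[m_1,m_2,m_3]=(L_1\otimes L_2\otimes L_3)_\g,
\qquad m_i=2s_i+\tfrac N2 .
\end{equation}

\section{Functional equations among three-point functions}\label{sec:shift}

The argument of this section is summarized by the following dictionary.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
Three-point functions & Oscillator model\\ \hline
conservation law & the substitution \eqref{eq:PQ}\\
spins & weights of $\mathfrak{so}(6)$\\
shift of two spins & a root vector\\
triangle inequality & eigenvalues of an $\mathfrak{sl}(2)$-Casimir
\end{tabular}
\end{center}

We set $\kappa=1-\frac N2$, and regard $K=(K_{ab})$ as a $6\times6$ matrix of
operators.

\begin{lemma}\label{lem:quad}
We have $(K-1)^2=\kappa^2$ on $\mathbf F_\g$.
\end{lemma}

\begin{proof}
We write $\equiv$ for congruence modulo the right ideal $\g\mathcal A_6$,
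which maps $\mathbf F$ into $\g\mathbf F$. Moving elements of $\g$ to the
left, we find
\begin{align*}
\sum_{\alpha,b}x^\alpha_a\partial^\alpha_bx^\beta_b
 &=\sum_\alpha x^\alpha_a\bigl(x^\beta\!\cdot\partial^\alpha
 +3\delta^{\alpha\beta}\bigr)+3x^\beta_a\equiv-2x^\beta_a+3x^\beta_a,\\
\sum_{\alpha,b}x^\alpha_b\partial^\alpha_ax^\beta_b
 &=\sum_\alpha(x^\alpha\!\cdot x^\beta)\partial^\alpha_a+x^\beta_a
 \equiv x^\beta_a,\\
\sum_{I,b}(\psi^I_a\psi^I_b-\hf\delta_{ab})x^\beta_b
 &=\sum_I\psi^I_a(\psi^I\!\cdot x^\beta)-\tfrac N2x^\beta_a
 \equiv\tfrac N2x^\beta_a .
\end{align*}
Thus the congruence
\begin{equation}\label{eq:vec}
\sum_bK_{ab}\,y_b(w)\equiv\tfrac N2\,y_a(w)
\end{equation}
holds for $y(w)=x^\beta$. The vectors $w$ for which it holds form a
$\g$-submodule of the irreducible module $\mathbb W$. Hence it holds for all
$w$.

On the other hand, \eqref{eq:K} can be written as
\[
K_{bb'}-(2-\tfrac N2)\delta_{bb'}
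=\sum_\alpha(x^\alpha_b\partial^\alpha_{b'}-\partial^\alpha_bx^\alpha_{b'})
+\sum_I\psi^I_b\psi^I_{b'} .
\]
Every term on the right begins with some $y_b(w)$. So \eqref{eq:vec} gives
$(K-\frac N2)(K-2+\frac N2)\equiv0$, which is the assertion.
\end{proof}

The $K_{ab}$ with $a,b\le4$ span
$\mathfrak{so}(4)=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. One summand has a
standard basis $e,H,f$ with $H=h_1+h_2$, where $e$ raises the weight by
$(1,1,0)$. Its Casimir element is
\begin{equation}\label{eq:Om}
\Omega_+=(H+1)^2+4fe=(H-1)^2+4ef .
\end{equation}
Let $\Omega_-$ be the corresponding element for the other summand.

\begin{proposition}\label{prop:cas}
On $\mathbf F_\g$ we have
\[
\bigl(\Omega_+-(h_3+\kappa)^2\bigr)\bigl(\Omega_+-(h_3-\kappa)^2\bigr)=0 .
\]
\end{proposition}

\begin{proof}
Write $K-1$ in blocks of sizes $4$ and $2$:
\[
K-1=\begin{pmatrix}B&\beta\\ \gamma&C\end{pmatrix}.
\]
Let $\beta_5,\beta_6$ be the columns of $\beta$. Note that $h_3^2=-K_{56}^2$,
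and that $K_{56}$ commutes with the entries of $B$.

By Lemma \ref{lem:quad} we have $B\beta+\beta C=0$. Since
$[K_{aj},K_{jk}]=K_{ak}$ for distinct $a,j,k$, this equation reads
\[
B\beta_5=K_{56}\beta_6,\qquad B\beta_6=-K_{56}\beta_5 .
\]
Hence $(B^2-h_3^2)\beta=0$. Together with $B^2+\beta\gamma=\kappa^2$, this
yields
\begin{equation}\label{eq:quartic}
(B^2-h_3^2)(B^2-\kappa^2)=0 .
\end{equation}
Next, $\tr\beta\gamma=\tr\gamma\beta$ because $K$ is skew, and
$\tr C^2=2h_3^2+2$. Comparing the traces of $B^2+\beta\gamma=\kappa^2$ and
$\gamma\beta+C^2=\kappa^2$, we get
\begin{equation}\label{eq:trace}
\tr B^2=2\kappa^2+2h_3^2+2 .
\end{equation}

Now decompose $(K_{ab})_{a,b\le4}=K^++K^-$ into its self-dual and
anti-self-dual parts, and put $B_\pm=K^\pm-\hf$. Then $B=B_++B_-$. The
matrices $B_\pm$ act on the two factors of $\C^4=\C^2\otimes\C^2$, and their
entries lie in the enveloping algebras of the two copies of
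$\mathfrak{sl}(2)$. Hence they commute, and $\tr B_+B_-=1$. The
Cayley--Hamilton identity for $\mathfrak{sl}(2)$ gives
$B_\pm^2=\frac14\Omega_\pm$. Therefore
\[
B^2=\tfrac14(\Omega_++\Omega_-)+2B_+B_- .
\]
Taking the trace and using \eqref{eq:trace}, we obtain
\[
\Omega_++\Omega_-=2(h_3^2+\kappa^2).
\]
Then \eqref{eq:quartic} becomes $(2B_+B_-)^2=\frac14(h_3^2-\kappa^2)^2$, that
is,
\[
\Omega_+\Omega_-=(h_3^2-\kappa^2)^2 .
\]
These are the sum and the product of $(h_3+\kappa)^2$ and $(h_3-\kappa)^2$,
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Consider
\[
e:\mathbf F_\g[m_1,m_2,m_3]\longrightarrow\mathbf F_\g[m_1+1,m_2+1,m_3].
\]
By \eqref{eq:Om}, both $4fe$ on the source and $4ef$ on the target are equal
to $\Omega_+-(m_1+m_2+1)^2$. By Proposition \ref{prop:cas} they are
invertible unless $m_1+m_2+1=\pm m_3\pm\kappa$ for some choice of signs. With
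$m_i=2s_i+\frac N2$, the four choices give
\[
\sigma_3=-\tfrac N2,\qquad\sigma_3=-1,\qquad|s|=-N,\qquad|s|=-1-\tfrac N2 .
\]
The last is impossible. The third forces $N=0$ and $s_1=s_2=s_3=0$, and is
then contained in the first. So $e$ is bijective under our assumption. It
commutes with $r$, and we conclude by \eqref{eq:wt}. The other two cases
follow by applying $c$.
\end{proof}

\section{Small spins and the end of the proof}\label{sec:small}

It remains to compute one space in each region where Theorem \ref{thm:shift}
applies. Set
$\mathfrak l=\mathfrak p_1\cap\mathfrak p_2\simeq
\mathfrak{gl}(S)\oplus\mathfrak{so}(N)$.

\begin{lemma}\label{lem:two}
Let $M_1,M_2$ be induced from arbitrary modules $V_1,V_2$ of
$\mathfrak p_1,\mathfrak p_2$. For every $\g$-module $X$, the inclusions
$V_i\subset M_i$ induce an isomorphism
\[
(V_1\otimes V_2\otimes X)_{\mathfrak l}\overset\sim\longrightarrow
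(M_1\otimes M_2\otimes X)_\g .
\]
\end{lemma}

\begin{proof}
Since $\mathfrak p_1+\mathfrak p_2=\g$, the Poincar\'e--Birkhoff--Witt theorem
gives
$M_1\otimes M_2\simeq U(\g)\otimes_{U(\mathfrak l)}(V_1\otimes V_2)$.
Apply Frobenius reciprocity.
\end{proof}

At the $i$-th point we use the isotropic coordinates
$p_i=\lambda_1+\sqrt{-1}\lambda_2$ and $q_i=\lambda_1-\sqrt{-1}\lambda_2$. We
may assume that $r$ interchanges $p_i$ and $q_i$. Let
$\mathcal P(s_1,s_2,s_3)$ be the space of polynomials that are homogeneous of
degree $2s_i$ in $(p_i,q_i)$ for each $i$, and have the same total degree in
$p$ as in $q$. It is zero unless $|s|\in\Z$.

\begin{lemma}\label{lem:R}
Let $N=0$, and allow arbitrary weights $\Delta_i$ in \eqref{eq:rho}. Then
$(M_1\otimes M_2\otimes M_3)_\g\simeq\mathcal P(s_1,s_2,s_3)$. If $s_3\ge1$ and
$\Delta_3=s_3+1$, the image of $(M_1\otimes M_2\otimes M_3')_\g$ in this space
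is $R_3\,\mathcal P(s_1,s_2,s_3-1)$, where
\[
R_3=p_3^2\,(q_1\partial_{p_1}-q_2\partial_{p_2})
+q_3^2\,(p_1\partial_{q_1}-p_2\partial_{q_2})
-2(\Delta_1-\Delta_2)\,p_3q_3 .
\]
The same holds at the other two points, with $R_1,R_2$ obtained by cyclic
permutation.
\end{lemma}

\begin{proof}
We have $\mathfrak l=(S^2S\otimes a_1a_2)\oplus\mathfrak{so}(S)$, so that
$\mathfrak l+\mathfrak p_3=\g$ and
$\mathfrak l\cap\mathfrak p_3=\mathfrak{so}(S)$. By Lemma \ref{lem:two} the
coinvariants are $(V_1\otimes V_2\otimes V_3)_{\mathfrak{so}(S)}$, which is
$\mathcal P(s_1,s_2,s_3)$.

Let $Y\in S^2S$. The element $Y\otimes a_i^2$ kills $V_i$. Up to non-zero
constants independent of $i$, the element $Y\otimes a_ib_i$ acts on $V_i$ as
$\rho_i(Y)$, and $Y\otimes b_i^2$ acts as the translation
$P^{(i)}(Y)=\sum Y_{\alpha\beta}P_{\alpha\beta}$ at the $i$-th point. Now
\[
2a_1a_2=a_1b_1-a_1^2=-a_2b_2-a_2^2=\hf(a_3^2-b_3^2).
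\]
We apply $Y\otimes a_1a_2$ to $v\in V_1\otimes V_2\otimes V_3$. It follows
that, in the coinvariants, $P^{(3)}(Y)v$ is a fixed non-zero multiple of
$(\rho_1(Y)-\rho_2(Y))v$.

The vector \eqref{eq:n0} is obtained by taking $Y=z\,{}^tz$ with
$z=(\lambda_2,-\lambda_1)$ at the third point. In isotropic coordinates $z$ is
proportional to $(p_3,-q_3)$. For this vector and $j=1,2$, formula
\eqref{eq:rho} gives
\[
2\rho_j(z\,{}^tz)=p_3^2q_j\partial_{p_j}+q_3^2p_j\partial_{q_j}
-2\Delta_jp_3q_3 .
\]
The difference of these two operators is $R_3$.
\end{proof}

\begin{proposition}\label{prop:small}
The pair $(\dim\T^+,\dim\T^-)$ takes the following values.

\noindent
{\rm1)} For spins $(0,0,s)$ with $(N,s)\ne(0,0)$, it is
$\bigl([s\in\Z]+[s+\frac N2\in\Z],\ [s=0]\bigr)$.

\noindent
{\rm2)} For $N=0$ and spins $(\hf,\hf,1)$ or $(1,1,1)$, it is $(2,1)$.

\noindent
{\rm3)} For $N=1$ and spins $(\hf,\hf,\hf)$, it is $(1,0)$.
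\end{proposition}

\begin{proof}
1) Let $V_1,V_2$ be one-dimensional, of weights $\Delta_1,\Delta_2$, and put
\[
X_j=(V_1\otimes V_2\otimes F^0[j])_{\mathfrak{gl}(S)} .
\]
In Lemma \ref{lem:R} we now have $R_3=-2(\Delta_1-\Delta_2)p_3q_3$. Hence:
\begin{itemize}
\item $X_j=0$ if $j$ is odd.
\item If $j>0$ is even, then $X_j$ has the basis $(p_3q_3)^{j/2}$ when
$\Delta_1=\Delta_2$, and is zero otherwise.
\item $X_0$ has the basis $1$, $\lambda\wedge\bar\lambda$, on which $r$ acts
by $+1$ and $-1$.
\end{itemize}

For $N=0$ we use Proposition \ref{prop:F} (2) at the first two points. If
$s\in\Z$, the pairs $(\Delta_1,\Delta_2)=(1,1)$ and $(2,2)$ contribute one
dimension each. Both are even, since $\lambda\wedge\bar\lambda$ occurs an even
number of times.

For $N\ge1$, only the terms $k=0$ and $k=N$ of \eqref{eq:comp} have
$\mathfrak{so}(N)$-invariants. So Lemma \ref{lem:two} gives
\[
(M_1\otimes M_2\otimes L_3)_\g\simeq X_{2s}\oplus X_{2s+N},
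\qquad\Delta_1=\Delta_2=1 .
\]
This space has the stated dimensions. It remains to see that the conservation
laws at the first two points add no relation. For $N=1$ there are none. For
$N\ge2$, the space $V_1'$ is the trace-free part of $S^2(\C^N)$, which has no
$\mathfrak{so}(N)$-constituent in common with $\Lambda(\C^N)$. Hence
\[
(M_1'\otimes M_2\otimes L_3)_\g\simeq
(V_1'\otimes V_2\otimes L_3)_{\mathfrak l}=0 ,
\]
and likewise at the second point. We conclude by \eqref{eq:pres}.

\smallskip
2) The space $\mathcal P(\hf,\hf,1)$ has the basis
\[
u_1=p_1p_2q_3^2,\quad u_2=q_1q_2p_3^2,\quad
u_3=p_1q_2p_3q_3,\quad u_4=q_1p_2p_3q_3 .
\]
There is a conservation law only at the third point, and
$R_3(p_1q_2)=-R_3(q_1p_2)=u_2-u_1$. The quotient has the basis $u_1,u_3,u_4$.
The reflection fixes $u_1$ and interchanges $u_3$ and $u_4$.

For spins $(1,1,1)$, we denote monomials by
$\langle\epsilon_1\epsilon_2\epsilon_3\rangle$, where $\epsilon_i=+,0,-$
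stands for $p_i^2$, $p_iq_i$, $q_i^2$. A basis of $\mathcal P(1,1,1)$ consists
of $\langle000\rangle$ and the six permutations of $\langle0{+}{-}\rangle$. We
compute
\[
R_3(p_1^2q_2^2)=2\langle0{-}{+}\rangle-2\langle{+}0{-}\rangle,\qquad
R_3(q_1^2p_2^2)=2\langle0{+}{-}\rangle-2\langle{-}0{+}\rangle ,
\]
and $R_3(p_1q_1p_2q_2)$ is $-\hf$ times their sum. So the effect of
$R_1,R_2,R_3$ is to identify the monomials that differ by a cyclic shift. The
quotient has the basis $\langle000\rangle$, $\langle0{+}{-}\rangle$,
$\langle0{-}{+}\rangle$. The reflection fixes the first and interchanges the
other two.

\smallskip
3) Here $L_3=F^0[1]\oplus F^0[2]\eta$. By Lemma \ref{lem:two} and the first
computation in (2), the space $(M_1\otimes M_2\otimes L_3)_\g$ is spanned by
$u_1\eta,\dots,u_4\eta$, with the single relation $u_1\eta=u_2\eta$.

The space $V_1'$ is spanned by $n=Q_1\lambda_2-Q_2\lambda_1$. As in Lemma
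\ref{lem:R}, the coinvariants $(M_1'\otimes M_2\otimes L_3)_\g$ are spanned by
$n\otimes p_2\otimes q_3$ and $n\otimes q_2\otimes p_3$.

The odd elements $S\otimes a_2$ of $\g$ kill $V_2$. Since
$2a_2=b_1-a_1=-b_3-a_3$, they act on $V_1$ and on $V_3$ as non-zero multiples
of the $Q_\alpha$. We may therefore move $Q_\alpha$ from the first point to
the third, where it acts on $V_3$ as $\lambda_\alpha\eta$. Up to a non-zero
constant, the images of the two spanning vectors are
\[
(p_1q_3-q_1p_3)p_2q_3\,\eta=(u_1-u_4)\eta,\qquad
(p_1q_3-q_1p_3)q_2p_3\,\eta=(u_3-u_2)\eta .
\]
In the same way the second point gives $(u_1-u_3)\eta$ and $(u_4-u_2)\eta$.
Thus the relations say exactly that the four $u_j\eta$ are equal. The quotient
is one-dimensional and even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The shift in Theorem \ref{thm:shift} changes one $\sigma_i$ by $1$ and fixes
the other two. In particular it preserves $|s|$ modulo $\Z$, and each
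$\sigma_i$ is congruent to $|s|$ modulo $\Z$. The value $\sigma_i$ may be
lowered to $\sigma_i-1$ whenever the new spins are non-negative and
$\sigma_i-1\notin\{-1,-\frac N2\}$. By cyclic symmetry we may assume that
$\sigma_3$ is the smallest of the three. Note that
$\sigma_1=2s_2-\sigma_3$ and $\sigma_2=2s_1-\sigma_3$.

\emph{Case 1: $\sigma_3<0$, or $\sigma_3=0$ and $N\ge1$.} We lower $\sigma_1$
and $\sigma_2$ to $-\sigma_3$, and arrive at the spins $(0,0,-\sigma_3)$. The
result follows from Proposition \ref{prop:small} (1).

\emph{Case 2: $\sigma_3>0$ and $N\ge1$.} If $|s|\in\Z$, we lower all
$\sigma_i$ to $0$ and arrive at the spins $(0,0,0)$. Otherwise we lower all
$\sigma_i$ to $\hf$ and arrive at $(\hf,\hf,\hf)$. If $N\ge2$, we can then
lower $\sigma_3$ once more and reach $(0,0,\hf)$. The result follows from
Proposition \ref{prop:small} (1) and (3).

\emph{Case 3: $\sigma_3\ge0$ and $N=0$.} If $|s|\notin\Z$, then $\T=0$ by
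Lemma \ref{lem:R}. Otherwise we lower each positive $\sigma_i$ to $1$. The
numbers $\sigma_1,\sigma_2$ are positive, because the spins are positive. We
arrive at the spins $(\hf,\hf,1)$ if $\sigma_3=0$, and at $(1,1,1)$ if
$\sigma_3>0$. The result follows from Proposition \ref{prop:small} (2).
\end{proof}

\begin{remark}
The proof is constructive. Every three-point function is obtained from one of
those in Proposition \ref{prop:small} by a sequence of the operators ${}^tf$
and their cyclic analogues. The triangle inequality comes from the exceptional
value $\sigma_3=-1$ in Theorem \ref{thm:shift}. This value does not depend on
$N$, which explains why the same inequality governs the odd solution for every
amount of supersymmetry.
\end{remark}

\end{document}
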